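# The sharp bounded differences inequality for Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove McDiarmid's inequality for dependent sequences with variance proxy $\sum_{i,j}c_ic_j\delta_{ij}$, where $\delta_{ij}$ are the total variation mixing coefficients. Two-state Markov chains attain this proxy for every length and every choice of weights. It replaces Marton's factor $(1-a)^{-2}$ for contracting chains by the optimal $(1+a)/(1-a)$, and Paulin's factor $9t_{\rm mix}$ by $4t_{\rm mix}-1$. The proof rests on a strengthening of the Azuma–Hoeffding inequality. We also show that, up to a universal constant, the worst-case mixing time in Paulin's theorem can be replaced by an average-case one, which can be finite when $t_{\rm mix}=\infty$.

## 1. Setting and known results

Let $X=(X_1,\dots,X_n)$ take values in a product of Polish spaces. Let $f$ be a Borel function with bounded differences $c=(c_1,\dots,c_n)$:

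$$|f(x)-f(y)|\le\sum_{i=1}^n c_i\mathbf 1\{x_i\ne y_i\}.$$

Call $V$ a *proxy* for $f(X)$ if

$$\mathbb E\,e^{\lambda(f(X)-\mathbb Ef(X))}\le e^{\lambda^2V/8}\qquad\text{for all }\lambda\in\mathbb R .$$

A proxy satisfies $V\ge4\operatorname{Var}f(X)$ and gives

$$\mathbb P(|f(X)-\mathbb Ef(X)|\ge t)\le2e^{-2t^2/V}.$$

Say that $X$ *has constant $K$* if $K\|c\|^2$ is a proxy for every such $f$ and $c$, where $\|\cdot\|$ is the Euclidean norm. Independent sequences have constant $1$ (McDiarmid [12]).

Fix versions $Q_i(z,\cdot)$ of the conditional law of $X_{>i}$ given $X_{\le i}=z$. For $i<j$, let $\delta_{ij}$ be the supremum over $z,z'$ of the total variation distance between the marginals of $Q_i(z,\cdot)$ and $Q_i(z',\cdot)$ on the coordinates $j,\dots,n$. Put $\delta_{ii}=1$ and $\delta_{ji}=\delta_{ij}$.

Unless stated otherwise, Markov chains may be time-inhomogeneous and may have any initial law. For a chain with transition kernels $P_{ij}$ from time $i$ to time $j$,

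$$\delta_{ij}=\sup_{x,x'}d_{\rm TV}\big(P_{ij}(x,\cdot),P_{ij}(x',\cdot)\big).$$

Set $\bar d(t)=\max_i\delta_{i,i+t}$, with $\bar d(t)=0$ for $t\ge n$. Let $a=\bar d(1)$ be the Dobrushin coefficient, and let $\tau(\varepsilon)=\min\{t\ge1:\bar d(t)\le\varepsilon\}$. For a homogeneous chain with invariant law $\pi$, let $t_{\rm mix}$ be the least $t\ge1$ with $\sup_xd_{\rm TV}(P^t(x,\cdot),\pi)\le1/4$. Then $\tau(1/2)\le t_{\rm mix}$.

To my knowledge, the best previous results are the following.

* **Coupling and martingale bounds.** Marton [11] obtained $K=(1-a)^{-2}$. The martingale method of Rio [14], Chazottes, Collet, Külske and Redig [2], Kontorovich and Ramanan [8] and Paulin [13] gives, in its sharpest form, the proxy
$$\sum_i\Big(c_i+\sum_{j>i}\delta_{ij}c_j\Big)^2.\tag{1}$$
The recent extensions [1, 10] also give $(1-a)^{-2}$ for contracting chains.

* **Mixing time bounds.** By applying this method to blocks, Paulin [13] proved
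$$K=\inf_{0\le\varepsilon<1}\tau(\varepsilon)\Big(\frac{2-\varepsilon}{1-\varepsilon}\Big)^2\le9t_{\rm mix}.\tag{2}$$

* **Sums.** For additive $f$ and a stationary chain with $\rho=\|P\|_{L^2_0(\pi)}<1$, the sharp proxy is $\frac{1+\rho}{1-\rho}\|c\|^2$. This is due to Fan, Jiang and Sun [4, Theorem 1], following León and Perron [9]; see also [7]. These spectral proofs use additivity.

* **Chains that are not uniformly ergodic.** Dedecker and Gouëzel [3] proved that a stationary geometrically ergodic chain has a finite constant independent of $n$. Havet, Lerasle, Moulines and Vernet [6] gave an explicit constant, which is of order $T^3$ when their convergence and return-time parameters both have time scale $T$. Wolfer and Alquier [15] bounded deviations of sums by average mixing times, with additional logarithmic factors.

## 2. New results

### The sharp constant

Put $H_n=0$ and, for $i<n$,

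$$H_i=\sup_{x,z,z'}\Big|\int f(x,y)\,Q_i(z,dy)-\int f(x,y)\,Q_i(z',dy)\Big|,$$

where $x,z,z'$ range over the product of the first $i$ spaces.

**Theorem 1.** *For any random vector $X$, the number $\sum_ic_i(c_i+2H_i)$ is a proxy for $f(X)$. Moreover $H_i\le\sum_{j>i}\delta_{ij}c_j$, so*

$$V=\sum_{i,j=1}^nc_ic_j\delta_{ij}\tag{3}$$

*is a proxy.*

Thus, when the square in (1) is expanded, the whole term $\sum_i(\sum_{j>i}\delta_{ij}c_j)^2$ can be deleted. This is the dominant term when mixing is slow.

**Corollary 2.** *Every Markov chain has constant $1+2\sum_{t\ge1}\bar d(t)$. In particular, the constants in the last column below are valid.*

| Parameter | Previous constant | New constant |
|---|---|---|
| $a<1$ | $(1-a)^{-2}$ | $(1+a)/(1-a)$ |
| $\tau=\tau(\varepsilon)$ | $\tau\,(2-\varepsilon)^2/(1-\varepsilon)^2$ | $2\tau/(1-\varepsilon)-1$ |
| $t_{\rm mix}$ | $9t_{\rm mix}$ | $4t_{\rm mix}-1$ |

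Since $(2-\varepsilon)^2\ge4(1-\varepsilon)$, the new constant is less than half of the infimum in (2) for every chain. For independent variables it equals $1$.

**Sharpness.** Fix any $n$, any $c$, and any $a_1,\dots,a_{n-1}\in[0,1]$. Let $X_1$ be uniform on $\{0,1\}$, and let the chain change state at step $i$ with probability $(1-a_i)/2$. Then $\delta_{ij}=a_i\cdots a_{j-1}$ for $i<j$, and $\operatorname{Cov}(X_i,X_j)=\delta_{ij}/4$. For $f(x)=\sum c_ix_i$, the quantity (3) therefore equals $4\operatorname{Var}f(X)$, and no smaller number is a proxy.

Taking $a_i=a$, $c_i=1$ and $n\to\infty$ shows that $(1+a)/(1-a)$ is optimal.

### Average mixing in place of worst-case mixing

For a Markov chain with marginals $\pi_i$, define

$$d_{ij}(x)=d_{\rm TV}(P_{ij}(x,\cdot),\pi_j),\qquad\beta_{ij}=\int d_{ij}\,d\pi_i .$$

The $\beta_{ij}$ are the $\beta$-mixing coefficients, and $\beta_{ij}\le\delta_{ij}$.

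**Theorem 3.** *Let $X$ be a Markov chain and let $T\ge1$ be an integer with $\beta_{ij}\le2^{-\lfloor(j-i)/T\rfloor}$ for all $i<j$. Then $X$ has constant $256\,T$.*

No stationarity, reversibility, minorisation or return-time hypothesis is needed. The choice $T=\tau(1/2)$ is always allowed. The linear dependence on $T$ is optimal, by the two-state chain with $a=2^{-1/T}$.

For example, the stationary Gaussian autoregression with correlation $r\in(0,1)$ has $t_{\rm mix}=\infty$. Pinsker's inequality gives $\beta_{i,i+t}\le\frac12\sqrt{-\log(1-r^{2t})}$, which is at most $r^t$ once $r^t\le1/2$. So Theorem 3 applies with $T=\lceil\log2/\log(1/r)\rceil$.

For a stationary homogeneous chain, write

$$\beta(t)=\int d_{\rm TV}(P^t(x,\cdot),\pi)\,\pi(dx),\qquad t_{\rm avg}=\min\{t\ge1:\beta(t)\le1/8\}.$$

Paulin's pseudo spectral gap is $\gamma_{\rm ps}=\max_{k\ge1}(1-\|P^k\|^2_{L^2_0(\pi)})/k$.

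**Corollary 4.** *There is a universal $C$ such that every stationary homogeneous chain has constant $C\,(t_{\rm avg}+1/\gamma_{\rm ps})$.*

Both terms are at most a constant times $t_{\rm mix}$: one has $t_{\rm avg}\le3t_{\rm mix}$, and $1/\gamma_{\rm ps}\le2t_{\rm mix}$ by [13, Proposition 3.4].

## 3. A strengthened Azuma–Hoeffding inequality

**Theorem 5.** *Let $(F_j)_{0\le j\le n}$ be a martingale for a filtration $(\mathcal F_j)$ with $\mathcal F_0$ trivial. Let $c_j,H_j\ge0$ be constants with $H_n=0$. Suppose that for all $0\le k<j\le n$ there is an $\mathcal F_k$-measurable $B_{kj}$ such that, almost surely,*

$$B_{kj}\le F_j\le B_{kj}+c_{k+1}+\dots+c_j+H_j.\tag{4}$$

*Then for all $\lambda\in\mathbb R$,*

$$\mathbb Ee^{\lambda(F_n-F_0)}\le\exp\Big(\frac{\lambda^2}8\sum_jc_j(c_j+2H_j)\Big).$$

The Azuma–Hoeffding inequality uses (4) only for $k=j-1$, and gives $\sum_j(c_j+H_j)^2$.

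The proof follows the tangent line of the exponential,

$$\psi(u,F)=e^u(1+F-u).$$

This function is affine in $F$, and

$$\psi(u,F)\le e^F,\qquad\partial_u\psi(u,F)=e^u(F-u).\tag{5}$$

Because $\psi$ is affine in $F$, a martingale step does not change its expectation. Between steps we move the point of tangency $u$ continuously, so that it ends near $F_n$.

**Proof.** The hypothesis is preserved by scaling and by a change of sign, so take $\lambda=1$. It is also preserved by increasing the $c_j$ and $H_j$. It therefore suffices to assume that all of them, including $H_n$, are positive, and to prove

$$\mathbb Ee^{F_n-F_0}\le\exp\Big(H_n+\frac18\sum_jc_j(c_j+2H_j)\Big).\tag{6}$$

The theorem follows by adding $\eta$ to every parameter and letting $\eta\downarrow0$.

*Step 1: nested intervals.* Fix $j\ge1$. For $0\le k\le j$, put $\ell_k=c_{k+1}+\dots+c_j+H_j$. With $B_{jj}=F_j$, inequality (4) holds for $k=j$ too. Define

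$$b_0=B_{0j},\qquad b_k=b_{k-1}+\min\{c_k,(B_{kj}-b_{k-1})_+\}.$$

Then $b_k$ is $\mathcal F_k$-measurable and $0\le b_k-b_{k-1}\le c_k$. By induction, $b_k\le F_j\le b_k+\ell_k$, because

$$b_k\le\max\{b_{k-1},B_{kj}\}\le F_j,\qquad b_k+\ell_k\ge\min\{b_{k-1}+\ell_{k-1},\,B_{kj}+\ell_k\}\ge F_j.$$

Put $t_0=0$ and $t_k=c_1+\dots+c_k$. Let $A_j:[0,t_j]\to\mathbb R$ be the piecewise linear function with $A_j(t_k)=b_k$. All its slopes lie in $[0,1]$.

Do this for every $j$, and define the deterministic positive function

$$L(t)=t_i-t+H_i\qquad\text{for }t_{i-1}<t\le t_i.$$

Interpolating the bounds for $j=i$ between $k=i-1$ and $k=i$ gives

$$0\le F_i-A_i(t)\le L(t)\qquad\text{for }t_{i-1}<t\le t_i.\tag{7}$$

*Step 2: the point of tangency.* Let $G(t)=\exp(-\int_0^tds/L(s))$. For $t\in[t_{i-1},t_i]$, define $m(t)$ by

$$G(t)m(t)=\big(G(t)-G(t_i)\big)A_i(t)+\sum_{j>i}\big(G(t_{j-1})-G(t_j)\big)A_j(t)+G(t_n)A_n(t).$$

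The formulas for adjacent intervals agree at their common endpoint, so $m$ is continuous. The coefficients on the right are nonnegative and sum to $G(t)$. Differentiating on $(t_{i-1},t_i)$ and using $G'=-G/L$ gives

$$m'=\frac{m-A_i}{L}+\alpha .$$

Here $\alpha(t)$ is a convex combination of the slopes $A_j'(t)$, $j\ge i$, so $\alpha(t)\in[0,1]$.

Now set

$$u(t)=m(t)+\frac1{G(t)}\int_t^{t_n}G(s)\Big(1-\frac{L(s)}4\Big)ds .$$

Each $u(t_k)$ is bounded and $\mathcal F_k$-measurable, and $u(t_n)=A_n(t_n)$. On $(t_{i-1},t_i)$,

$$u'=\frac{u-A_i}L+\alpha-1+\frac L4 .$$

Writing $z(t)=F_i-u(t)$, this becomes

$$u'=w-\frac zL+\frac L4,\qquad\text{where }w=\frac{F_i-A_i}{L}+\alpha-1.\tag{8}$$

By (7), $|w|\le1$.

*Step 3: a differential inequality.* Since $|w|\le1$, we have $wz-z^2/L\le L/4$. Hence, by (5) and (8), on $(t_{i-1},t_i)$,

$$\frac d{dt}\psi(u(t),F_i)=e^u\Big(wz-\frac{z^2}L+\frac{Lz}4\Big)\le\frac L4\,e^u(1+z)=\frac L4\,\psi(u(t),F_i).$$

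Multiplying by an integrating factor, which requires no assumption on the sign of $\psi$, gives

$$\psi(u(t_i),F_i)\le e^{q_i}\,\psi(u(t_{i-1}),F_i),\qquad q_i=\frac14\int_{t_{i-1}}^{t_i}L(t)\,dt=\frac{c_i(c_i+2H_i)}8 .$$

The variable $u(t_{i-1})$ is $\mathcal F_{i-1}$-measurable and $\psi$ is affine in $F$, so

$$\mathbb E\,\psi(u(t_{i-1}),F_i)=\mathbb E\,\psi(u(t_{i-1}),F_{i-1}).$$

Iterating these two relations and using (5),

$$\mathbb E\,\psi(u(t_n),F_n)\le e^{\sum q_i}\,\psi(u(0),F_0)\le e^{F_0+\sum q_i}.$$

Finally, (7) gives $0\le F_n-u(t_n)\le H_n$, so $\psi(u(t_n),F_n)\ge e^{F_n-H_n}$. This proves (6). ∎

## 4. Proofs of Theorem 1 and Corollary 2

The next lemma is a known consequence of Goldstein's maximal coupling [5]. We give a direct proof, a variant of the telescoping argument in [6].

**Lemma 6.** *Let $g(y_1,\dots,y_r)$ be Borel with bounded differences $(e_1,\dots,e_r)$. Let $\mu,\nu$ be probability measures, with marginals $\mu_{\ge j},\nu_{\ge j}$ on the coordinates $j,\dots,r$. Then*

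$$|\mu(g)-\nu(g)|\le\sum_je_j\,d_{\rm TV}(\mu_{\ge j},\nu_{\ge j}).$$

**Proof.** Let $g_j(y_j,\dots,y_r)$ be the infimum of $g$ over $y_1,\dots,y_{j-1}$. It is universally measurable, since its strict sublevel sets are analytic. We have $g_1=g$, and $g_{r+1}$ is constant. The difference $g_j-g_{j+1}$ depends only on $y_{\ge j}$ and takes values in $[0,e_j]$. Its integrals under $\mu$ and $\nu$ therefore differ by at most $e_j\,d_{\rm TV}(\mu_{\ge j},\nu_{\ge j})$. Sum over $j$. ∎

**Proof of Theorem 1.** The Doob martingale $F_j=\mathbb E[f(X)\mid X_{\le j}]$ equals $h_j(X_{\le j})$, where

$$h_j(x)=\int f(x,y)\,Q_j(x,dy),\qquad h_n=f.$$

Suppose $x$ and $x'$ agree in their first $k<j$ coordinates. Changing first the argument of $f$ and then that of $Q_j$ gives

$$|h_j(x)-h_j(x')|\le c_{k+1}+\dots+c_j+H_j.$$

So (4) holds, with $B_{kj}$ the left endpoint of the support of the conditional law of $F_j$ given $X_{\le k}$. Theorem 5 gives the first assertion. Lemma 6, applied to $f(x,\cdot)$, gives $H_i\le\sum_{j>i}\delta_{ij}c_j$, and (3) follows. ∎

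**Proof of Corollary 2.** By Cauchy–Schwarz, $\sum_ic_ic_{i+t}\le\|c\|^2$. So (3) is at most $(1+2\sum_{t\ge1}\bar d(t))\|c\|^2$.

Dobrushin coefficients are submultiplicative, so $\bar d(t)\le a^t$ and $\bar d(t)\le\varepsilon^{\lfloor t/\tau(\varepsilon)\rfloor}$. Summing these bounds gives the first two rows of the table. The third follows from the second with $\varepsilon=1/2$. ∎

Theorem 1 has two further immediate consequences.

*Transportation.* Suppose the alphabets are countable. Let $\mu$ be the law of $X$, and let $\nu$ be any other law. The entropy inequality gives $\nu(f)-\mu(f)\le D(\nu\|\mu)/\lambda+\lambda V/8$ for all $\lambda>0$, where $D$ is relative entropy. Optimising in $\lambda$ and using Kantorovich–Rubinstein duality,

$$\inf_{\text{couplings of }X\sim\mu,\ Y\sim\nu}\ \sum_ic_i\,\mathbb P(X_i\ne Y_i)\le\Big(\frac12D(\nu\|\mu)\sum_{i,j}c_ic_j\delta_{ij}\Big)^{1/2}.$$

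This replaces the factor $1/(1-a)$ in Marton's transportation inequality [11] by $\sqrt{(1+a)/(1-a)}$.

*Uniform mixing.* For a $\varphi$-mixing sequence, not necessarily Markov, the kernels $Q_i$ can be chosen so that $\delta_{ij}\le2\varphi(j-i)$. The sequence therefore has constant $1+4\sum_{t\ge1}\varphi(t)$. The earlier bound (1) gives $(1+2\sum_{t\ge1}\varphi(t))^2$.

## 5. Proofs of Theorem 3 and Corollary 4

We again follow $\psi$, with a different point of tangency. Comparing with an independent future, and freezing coordinates with large $c_i$, are devices from Dedecker and Gouëzel [3]. The induction in Step 1 below takes the place of their return-time estimates.

**Proof of Theorem 3.** By scaling, it suffices to prove, for all $f$ and $c$, that

$$\log\mathbb Ee^{f(X)-\mathbb Ef(X)}\le32\,T\|c\|^2.\tag{9}$$

In Steps 1 and 2 we assume that $c_i\le1/(16T)$ for all $i$.

Let $Y$ be an independent copy of $X$, let $(F_i)$ be the Doob martingale, and put

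$$u_i=\mathbb E[f(X_{\le i},Y_{>i})\mid X_{\le i}],\qquad z_i=F_i-u_i .$$

Then $u_0=\mathbb Ef(X)$, $u_n=f(X)$, $z_0=z_n=0$ and $|u_i-u_{i-1}|\le c_i$. By Lemma 6 and the Markov property,

$$|z_i|\le\sum_{j>i}c_j\,d_{ij}(X_i)\qquad(i\ge1).\tag{10}$$

Let $Z_i=\mathbb Ee^{u_i}$. For $i\ge1$, define the tilted marginal $\mu_i(g)=\mathbb E[e^{u_i}g(X_i)]/Z_i$.

*Step 1: rare events remain rare under the tilt.* We claim that

$$\mu_i(g)\le4\sqrt{\pi_i(g)}\qquad\text{for all measurable }0\le g\le1.\tag{11}$$

Use strong induction on $i$, and let $p=\pi_i(g)$. The claim is trivial if $p=0$ or $p\ge1/16$. Otherwise put

$$k=\lceil2\log_2(1/p)\rceil,\qquad l=\max\{i-kT,0\}.$$

Since $|u_i-u_l|\le k/16$, we have $e^{u_i}/Z_i\le e^{k/8}e^{u_l}/Z_l$.

If $l=0$, this gives $\mu_i(g)\le e^{k/8}p$. If $l\ge1$, use the Markov property, the bound $P_{li}g\le p+d_{li}$, and the induction hypothesis for $\mu_l$ applied to $d_{li}$:

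$$\mu_i(g)\le e^{k/8}\mu_l(P_{li}g)\le e^{k/8}\big(p+4\sqrt{\beta_{li}}\big)\le e^{k/8}\big(p+4\cdot2^{-k/2}\big)\le5p\,e^{k/8}.$$

In both cases, since $k\le1+2\log_2(1/p)$,

$$\frac{\mu_i(g)}{\sqrt p}\le5e^{1/8}\,p^{\frac12-\frac1{4\log2}}.$$

The exponent of $p$ is positive. At $p=1/16$ the right side equals $\frac54e^{9/8}<4$. This proves (11).

*Step 2: the exponential moment.* Put $r_t=\min\{1,\,4\cdot2^{-\lfloor t/T\rfloor/2}\}$. Then $r_0=1$ and $\sum_{t\ge0}r_t=(6+\sqrt2)T<8T$. Let $s_i=\sum_{j>i}c_jr_{j-i}$, so that $s_i\le1/2$. By (10) and (11),

$$\mathbb E[e^{u_i}|z_i|]\le s_iZ_i .$$

Hence $\Psi_i:=\mathbb E\,\psi(u_i,F_i)$ satisfies $\Psi_i\ge Z_i/2$. This also holds for $i=0$, since $z_0=0$.

The martingale property gives $\Psi_{i-1}=\mathbb E\,\psi(u_{i-1},F_i)$. Therefore, by (5),

$$\begin{aligned}\Psi_i-\Psi_{i-1}&=\mathbb E\int_{u_{i-1}}^{u_i}e^v(F_i-v)\,dv\\&\le c_ie^{c_i}\,\mathbb E\big[e^{u_i}(c_i+|z_i|)\big]\\&\le c_ie^{2c_i}(c_i+s_i)Z_{i-1}\\&\le3c_i(c_i+s_i)\Psi_{i-1}.\end{aligned}$$

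The last two lines use $Z_i\le e^{c_i}Z_{i-1}$ and $2e^{1/8}<3$. Since $\Psi_0=e^{\mathbb Ef(X)}$ and $\Psi_n=\mathbb Ee^{f(X)}$,

$$\log\mathbb Ee^{f(X)-\mathbb Ef(X)}\le3\sum_{t\ge0}r_t\sum_ic_ic_{i+t}\le24\,T\|c\|^2.\tag{12}$$

*Step 3: general $c$.* Let $J=\{j:c_j>1/(16T)\}$. Define $\tilde f$ from $f$ by fixing the coordinates in $J$ at arbitrary values. Then

$$|f-\tilde f|\le\sum_{j\in J}c_j\le16\,T\sum_{j\in J}c_j^2 .$$

Applying (12) to $\tilde f$ bounds the left side of (9) by $32T\sum_{j\in J}c_j^2+24T\sum_{j\notin J}c_j^2$. This proves (9). ∎

**Proof of Corollary 4.** Assume $t_{\rm avg}<\infty$ and $\gamma_{\rm ps}>0$. If $k_0$ attains the maximum defining $\gamma_{\rm ps}$, then $k_0\le1/\gamma_{\rm ps}$ and $\|P^{k_0l}\|_{L_0^2}\le e^{-k_0l\gamma_{\rm ps}/2}$ for all $l\ge1$. Both $\beta(t)$ and $\|P^t\|_{L^2_0}$ are nonincreasing in $t$. So there is an integer $m\le t_{\rm avg}+3/\gamma_{\rm ps}$ with

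$$\beta(m)\le1/8,\qquad\|P^m\|_{L^2_0}\le1/2 .$$

By Markov's inequality, the set $S=\{x:d_{\rm TV}(P^m(x,\cdot),\pi)\le3/8\}$ has $\pi(S)\ge2/3$.

Run two $P^m$-chains $(Y_l,Y_l')$ from $\pi\otimes\pi$, using the maximal coupling at each step. Given $Y_0$, the chain $Y'$ is still stationary, so $\beta(km)\le\mathbb P(Y_k\ne Y_k')$.

When both chains are in $S$, they meet at the next step with probability at least $1/4$. Once they meet, they stay together. Let $N_k$ count the times $l<k$ at which both are in $S$. Then $(4/3)^{N_k}\mathbf 1\{Y_k\ne Y'_k\}$ is a supermartingale, so

$$\mathbb P(Y_k\ne Y_k',\ N_k\ge k/6)\le(3/4)^{k/6}.$$

If $N_k<k/6$, one of the two chains spends more than $5k/12$ of these $k$ times outside $S$. The expected number of such times is at most $k/3$. The inequality of [4] stated in Section 1, with $\rho\le1/2$, bounds this probability by $e^{-k/216}$ for each chain. Thus

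$$\beta(km)\le(3/4)^{k/6}+2e^{-k/216}\le3e^{-k/216}.$$

In particular $\beta(400\,qm)\le2^{-q}$ for every integer $q\ge1$. Apply Theorem 3 with $T=400m$. ∎

## 6. Scope

The proxy (3) and the constant $(1+a)/(1-a)$ are exactly optimal. The constant $4t_{\rm mix}-1$ cannot be improved at $t_{\rm mix}=1$, as the two-state chain with $a=1/2$ shows. I do not know whether it is optimal for larger $t_{\rm mix}$. The best universal $C$ in $K\le C\,t_{\rm mix}$ therefore lies in $[3,4]$. The numerical constants in Theorem 3 and Corollary 4 are not optimised.

For non-Markov sequences, [2, 8, 13] allow smaller coefficients in (1), in which the two pasts differ only in their last coordinate. Theorem 1 compares arbitrary pasts. For Markov chains the two definitions coincide.
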